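\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Blow-up and strong instability for derivative NLS]
{Finite time blow-up and strong instability of the solitary waves for the generalized derivative nonlinear Schr\"odinger equation with a focusing term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove blow-up criteria on the whole line for the scale invariant equation
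$iu_t+u_{xx}+i|u|^{2\sigma}u_x+b|u|^{4\sigma}u=0$, $\sigma>1$.
Every nonzero $H^1$ solution of nonpositive energy blows up in finite time once $b$ exceeds an explicit number $b_0(\sigma)$. One has $b_0(2)=5/288$ and $b_0(\sigma)\sim 1/(8\sigma^3)$ for large $\sigma$, and $b_0(\sigma)$ is optimal within a factor $\pi^2/8$ as $\sigma\to1$. Under similar explicit conditions, the sup norm of the data decides between global existence and blow-up below the action of a solitary wave, and the solitary wave is strongly unstable. No spatial decay is assumed. If the focusing term has higher degree, any $b>0$ gives an open set of blow-up data; this covers the cubic derivative NLS. For $b=0$ and $\sigma>2$ we obtain only a definite amplification of every solitary wave, not blow-up.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized derivative nonlinear Schr\"odinger equation with a focusing power,
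\begin{equation}\label{eq}
\begin{cases}
iu_t+u_{xx}+i|u|^{2\sigma}u_x+b|u|^{2p}u=0,\qquad (t,x)\in\R\times\R,\\
u(0)=u_0\in H^1(\R),
\end{cases}
\end{equation}
where $\sigma\ge1$, $p\ge2\sigma$ and $b\ge0$. The main case is $p=2\sigma$. Both nonlinear terms then have the same strength, since
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)
\end{equation}
maps solutions to solutions, and the problem is $L^2$-supercritical for $\sigma>1$. This family contains the equation gDNLS ($b=0$) of \cite{LSS,MTX} and the derivative NLS with a quintic term ($\sigma=1$) of \cite{Oh,FH}. For $\sigma=1$ and other powers $p$, see \cite{Tin2}.

The mass, the momentum and the energy are
\begin{gather*}
M(u)=\int|u|^2dx,\qquad P(u)=\Im\int\bar uu_x\,dx,\\
E(u)=\int\Big(|u_x|^2+\frac{|u|^{2\sigma}\Im(\bar uu_x)}{\sigma+1}-\frac{b\,|u|^{2p+2}}{p+1}\Big)dx .
\end{gather*}
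The following local theory is due to Hayashi and Ozawa \cite{HO} for $b=0$. Appendix \ref{app} explains how the extra term enters their proof.

\begin{prop}\label{lwp}
For $u_0\in H^1$, \eqref{eq} has a unique maximal solution $u$ on an interval $(-T_-,T_+)$ in the class $C_tH^1\cap L^4_{t,\rm loc}W^{1,\infty}$. It conserves $M$, $P$ and $E$. If $T_\pm<\infty$, then $\norm{u_x(t)}_2\to\infty$ as $t\to\pm T_\pm$. If $u_{0,k}\in H^2$ converge to $u_0$ in $H^1$ and $I\subset(-T_-,T_+)$ is a compact interval, then for large $k$ the solutions $u_k$ belong to $C(I;H^2)\cap C^1(I;L^2)$, and $u_k\to u$ in $C(I;H^1)$.
\end{prop}

For $p=2\sigma$ and $\mu:=\omega-c^2/4>0$, the equation has the solitary waves $e^{i\omega t}Q_{\omega,c}(x-ct)$, where
\begin{equation}\label{Q}
Q_{\omega,c}(x)=\Psi(x)\exp\Big(\frac{icx}2-\frac i{2\sigma+2}\int_{-\infty}^x\Psi^{2\sigma}dy\Big),
\end{equation}
\begin{equation}\label{Psi}
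\frac{\Psi^{2\sigma}(x)}{2\sigma+2}=\frac{2\mu}{\sqrt{c^2+4\gamma\mu}\,\cosh(2\sigma\sqrt\mu\,x)-c},
\qquad \gamma:=1+\frac{4(\sigma+1)^2}{2\sigma+1}\,b .
\end{equation}
The profile $Q_{\omega,c}$ is a critical point of the action $S_{\omega,c}=E+\omega M-cP$. We write $d(\omega,c)=S_{\omega,c}(Q_{\omega,c})$.

\begin{defi}
The solitary wave is \emph{strongly unstable} if every $H^1$ neighborhood of $Q_{\omega,c}$ contains data whose solution blows up in finite time.
\end{defi}

The orbital stability theory for $b=0$ is well developed. Liu, Simpson and Sulem \cite{LSS} showed that all the waves are unstable for $\sigma\ge2$, and that for $1<\sigma<2$ stability changes at a speed $c=2z_0(\sigma)\sqrt\omega$, with $z_0$ located numerically. At that degenerate speed, instability was proved by Fukaya \cite{Fu} for part of the range of $\sigma$, and by Miao, Tang and Xu \cite{MTX} and Guo, Ning and Wu \cite{GNW} for all $1<\sigma<2$. Fukaya, Hayashi and Inui \cite{FHI} proved global existence in a potential well below $d(\omega,c)$. For $\sigma=1$ and $b>0$ see \cite{Oh,FH}.

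These instability theorems say that a solution leaves a small tube around the wave. They do not say what it does afterwards. Computations \cite{LSS2,CSS} indicate blow-up for $\sigma>1$, whereas for $\sigma=1$, $b=0$ all solutions are global \cite{BP}. For the supercritical NLS the question is answered by the theorems of Glassey \cite{Gl} and of Berestycki and Cazenave \cite{BC}: negative energy forces blow-up, and ground states are strongly unstable. For \eqref{eq} their argument breaks down, because the derivative term transports mass:
\[
\frac d{dt}\int x^2|u|^2dx=4\Im\int x\bar uu_x\,dx+\frac2{\sigma+1}\int x|u|^{2\sigma+2}dx .
\]
The last term has a sign on a half-line, which Wu \cite{Wu} and Tin \cite{Tin1} used to prove blow-up there. We know of no earlier criterion of Glassey type for \eqref{eq} on the whole line.

Our results give analogues of both classical theorems, for all data in $H^1$. Set
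\begin{gather*}
b_0(\sigma)=\frac{2\sigma+1}{16\sigma(\sigma-1)(\sigma+1)^2},\qquad
b_1(\sigma)=\frac{2\sigma+1}{8(\sigma-1)(\sigma+1)^2},\\
b_2(\sigma)=\frac{2\sigma+1}{4\sigma(\sigma-2)(\sigma+1)^2}.
\end{gather*}

\begin{theo}\label{thm1}
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $\sigma>1$, $p=2\sigma$ and $b>b_0(\sigma)$. If $u_0\in H^1\setminus\{0\}$ and $E(u_0)\le0$, then the solution blows up in finite time in both directions, and
\[
T_-+T_+\le C(\sigma,b)\,M(u_0)^{\frac{2\sigma}{\sigma-1}} .
\]
\item Let $\sigma\ge1$, $p>2\sigma$ and $b>0$. There is $\Lambda=\Lambda(\sigma,p,b)\geq 0$ such that $T_-+T_+<\infty$ whenever $E(u_0)+\Lambda M(u_0)<0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm2}
Let $p=2\sigma$ and $4\omega>c^2$. Assume one of the conditions
\begin{enumerate}[label=\upshape(\alph*)]
\item $\sigma>1$, $c\ge0$ and $b>b_1(\sigma)$;
\item $\sigma>2$ and $b>b_2(\sigma)$, with no condition on the sign of $c$.
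\end{enumerate}
Let $u_0\in H^1$ satisfy $S_{\omega,c}(u_0)<d(\omega,c)$. Then $\norm{u_0}_\infty\ne\norm{Q_{\omega,c}}_\infty$, and:
\begin{enumerate}[label=\upshape(\roman*)]
\item if $\norm{u_0}_\infty<\norm{Q_{\omega,c}}_\infty$, the solution is global and bounded in $H^1$;
\item if $\norm{u_0}_\infty>\norm{Q_{\omega,c}}_\infty$, it blows up in finite time in both directions.
\end{enumerate}
In particular, the solution with data $\lambda Q_{\omega,c}$ is global for $0<\lambda\le1$ and blows up for every $\lambda>1$. Hence the solitary wave is strongly unstable.
\end{theo}

At $b=0$ the same proof gives the following weaker conclusion.

\begin{theo}\label{thm3}
Let $b=0$, $\sigma>2$ and $4\omega>c^2$. If $S_{\omega,c}(u_0)<d(\omega,c)$ and $\norm{u_0}_\infty>\norm{Q_{\omega,c}}_\infty$, for instance if $u_0=\lambda Q_{\omega,c}$ with $\lambda>1$, then there are times $-T_-<t_-\le0\le t_+<T_+$ such that
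\[
\norm{u(t_\pm)}_\infty^{2\sigma}\ge2\sigma\,\norm{Q_{\omega,c}}_\infty^{2\sigma}.
\]
\end{theo}

\begin{rema}\label{rem}
We add some comments on these statements.
\begin{enumerate}
\item The thresholds are small. The derivative term alone produces the focusing coefficient $(2\sigma+1)/(2\sigma+2)^2$ in the equation for $\Psi$. The numbers $b_0$, $b_1$, $b_2$ are this coefficient multiplied by $\frac1{4\sigma(\sigma-1)}$, $\frac1{2(\sigma-1)}$, $\frac1{\sigma(\sigma-2)}$ respectively.
\item Some lower bound on $b$ is necessary in Theorem \ref{thm1}(i). As $\sigma\to1$ we have $(\sigma-1)b_0(\sigma)\to3/64\approx0.047$. On the other hand, if $0<\beta<3/(8\pi^2)\approx0.038$, $b=\beta/(\sigma-1)$ and $\sigma$ is close to $1$, there is a solitary wave of negative energy. This is proved at the end of Section \ref{sec:proof}.
\item The sets of blow-up data in Theorems \ref{thm1} and \ref{thm2} have nonempty interior in $H^1$. Part (i) of Theorem \ref{thm2} is a potential well argument of the kind used in \cite{FHI}; the new statement is part (ii).
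\item We do not prove blow-up for $b=0$. Whether the unstable waves of gDNLS itself, and in particular the degenerate waves of \cite{MTX}, are strongly unstable is not decided here.
\end{enumerate}
\end{rema}

The proofs have three ingredients.

Firstly, we never differentiate the variance. We use the Virial quantity $\Im\int g\,\bar uu_x\,dx$ with a bounded weight $g$ built from $|u(t)|^2$. This weight was introduced by B.~Yang for the three dimensional cubic NLS and extended by Liu and Yang \cite{LY}, who used it to remove the finite variance assumption for NLS. Its construction and logarithmic averaging (Lemmas \ref{weight} and \ref{average}) are taken from \cite{LY}; we include proofs for completeness.

Secondly, for NLS the motion of $g$ contributes a term with a good sign, since the mass flux is twice the momentum density. This is false for \eqref{eq}. We therefore compute $g_t$ exactly. On each interval where the mass is concentrated, $g$ moves with the center of mass of that interval. The resulting indefinite terms form a quadratic form that splits into two $2\times2$ blocks (Lemma \ref{form}), and optimizing over these blocks produces the thresholds above.

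Thirdly, we describe the potential well by the sup norm. We compare $|u|$ with its mass preserving dilation of the same height as $Q_{\omega,c}$. The action is uniformly concave in a suitable power of the dilation parameter, and this gain pays for the quadratic form, even arbitrarily close to the solitary wave (Lemma \ref{land}).

Section \ref{sec:prel} treats the action and the weight. Section \ref{sec:vir} contains the Virial estimate, and Section \ref{sec:proof} the proofs of the theorems. Appendix \ref{app} concerns Proposition \ref{lwp}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\R)$. Constants may depend on $\sigma$, $p$ and $b$.

\subsection{Basic properties of $S_{\omega,c}$ and $d(\omega,c)$}
Fix $\omega,c\in\R$ and $\mu=\omega-c^2/4$. For $u\in H^1$ put
\[
f=|u|,\qquad \rho=f^2,\qquad j=\Im(\bar uu_x),\qquad r=\frac{f^{2\sigma+1}}{2\sigma+2},\qquad n=\frac{b\,f^{2p+2}}{p+1}.
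\]
Let $\eta=j/f$ where $u\ne0$ and $\eta=0$ elsewhere, and let
\[
\zeta=\eta+r-\frac c2f .
\]
Then $j=f\eta$ and $|u_x|^2=f_x^2+\eta^2$ almost everywhere. We abbreviate
\[
G=\norm{f_x}^2,\qquad B=\int fr\,dx,\qquad R=\norm r^2,\qquad N=\int n\,dx .
\]
Completing the square in $\eta$ gives
\begin{equation}\label{action}
S_{\omega,c}(u)=\norm\zeta^2+U(f),\qquad U(f):=\mu M+G+cB-R-N .
\end{equation}
We also have
\begin{equation}\label{grad}
G\le\norm{u_x}^2\le G+3\norm\zeta^2+3R+c^2M .
\end{equation}
For $f^\lambda(x)=\lambda^{1/2}f(\lambda x)$, define
\begin{equation}\label{K}
K(f):=\frac d{d\lambda}U(f^\lambda)\Big|_{\lambda=1}=2G+\sigma cB-2\sigma R-pN .
\end{equation}

In the rest of this subsection and in the next one, $p=2\sigma$ and $\mu>0$. Then $R+N=\gamma R$, and $U(f)=\int(f_x^2+W(f))\,dx$ with
\[
W(s)=s^2\Big(\mu+c\,\frac{s^{2\sigma}}{2\sigma+2}-\gamma\Big(\frac{s^{2\sigma}}{2\sigma+2}\Big)^2\Big).
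\]
This function has one positive zero $\Psi_*$. It is positive on $(0,\Psi_*)$ and negative on $(\Psi_*,\infty)$. Substituting \eqref{Q} into \eqref{eq} gives the equation $\Psi''=\frac12W'(\Psi)$. The function \eqref{Psi} solves it, with $\Psi'^2=W(\Psi)$ and $\norm\Psi_\infty=\Psi_*$. Since $\zeta=0$ for $u=Q_{\omega,c}$,
\[
d:=d(\omega,c)=U(\Psi)=4\int_0^{\Psi_*}\sqrt{W(s)}\,ds .
\]

\begin{lemm}\label{barrier}
If $0\le f\in H^1$ and $\norm f_\infty\ge\Psi_*$, then $U(f)\ge d-\int W_-(f)\,dx$, where $W_\pm=\max(\pm W,0)$. In particular, $U(f)\ge d$ if $\norm f_\infty=\Psi_*$.
\end{lemm}

\begin{proof}
The function $f$ tends to $0$ at $\pm\infty$ and takes the value $\Psi_*$. Hence
\[
\int\big(f_x^2+W_+(f)\big)dx\ge2\int|f_x|\sqrt{W_+(f)}\,dx\ge4\int_0^{\Psi_*}\sqrt{W(s)}\,ds.\qedhere
\]
\end{proof}

\subsection{Landscape of $S_{\omega,c}$ above the height of $Q_{\omega,c}$}

\begin{lemm}\label{land}
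Let $q>2$ and $\sigma\le q<2\sigma$, and suppose that $c\ge0$ or $q=\sigma$. Let $u\in H^1$ satisfy $\norm u_\infty>\Psi_*$, $M(u)\le M_0$ and $S_{\omega,c}(u)\le d-\delta_0$ with $\delta_0>0$. Put
\begin{equation}\label{kappa}
\kappa=\frac q{1-(\Psi_*/\norm u_\infty)^{2q}} .
\end{equation}
Then $q<\kappa\le\bar\kappa$, where $\bar\kappa$ depends only on $q,\omega,c,\delta_0,M_0$, and
\begin{equation}\label{landineq}
K(f)+\kappa\norm\zeta^2\le-\kappa\delta_0-\frac1\kappa\Big((q-2)G+\sigma(2\sigma-q)\gamma R\Big).
\end{equation}
Moreover $\norm{u_x}^2\le C(1+G+R)$ with $C=C(\omega,c,M_0)$.
\end{lemm}

\begin{proof}
By \eqref{action} and Lemma \ref{barrier},
\[
\delta_0\le d-U(f)\le\int W_-(f)\,dx\le M_0\sup_{0<s\le\norm u_\infty}\frac{W_-(s)}{s^2}.
\]
The function $W_-(s)/s^2$ is continuous and vanishes on $(0,\Psi_*]$. So $\norm u_\infty/\Psi_*$ is bounded away from $1$, which gives $\bar\kappa$.

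Let $\lambda=(\Psi_*/\norm u_\infty)^2$ and $y=1-\lambda^q=q/\kappa$. Then $\norm{f^\lambda}_\infty=\Psi_*$. With $\varphi_\alpha(y)=(1-y)^\alpha-1+\alpha y$, Lemma \ref{barrier} gives
\begin{align*}
d\le U(f^\lambda)&=\mu M+\lambda^2G+\lambda^\sigma cB-\lambda^{2\sigma}\gamma R\\
&=U(f)-\frac yqK(f)+\varphi_{2/q}(y)\,G+\varphi_{\sigma/q}(y)\,cB-\varphi_{2\sigma/q}(y)\,\gamma R .
\end{align*}
For $0<\alpha\le2$ we have $(1-y)^{\alpha-2}\ge1$. By Taylor's formula, $\varphi_\alpha(y)\le\frac12\alpha(\alpha-1)y^2$ if $\alpha\le1$, and the reverse inequality holds if $1\le\alpha\le2$. In particular $c\,\varphi_{\sigma/q}\le0$ under our assumptions, and
\[
d-U(f)\le-\frac{K(f)}\kappa-\frac1{\kappa^2}\Big((q-2)G+\sigma(2\sigma-q)\gamma R\Big).
\]
Since $\norm\zeta^2+\delta_0\le d-U(f)$, this is \eqref{landineq}.

Finally, $\norm\zeta^2\le d+|c|B+\gamma R$ and $B\le\sqrt{M_0R}$. The last assertion now follows from \eqref{grad}.
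\end{proof}

\subsection{Construction and properties of the weight}
We return to general $p$. Let $u\in H^2\setminus\{0\}$, so that $\rho$ is $C^1$ and Lipschitz. Following \cite{LY}, put $F(x)=\int_{-\infty}^x\rho\,dy$ and
\[
m(x)=\sup_{\ell>0,\ \pm}A^\pm_\ell(x),\qquad A^\pm_\ell(x)=\frac2{\ell^2}\int_0^\ell(\ell-y)\rho(x\pm y)\,dy .
\]
The function $m$ is positive and Lipschitz, and $m\ge\rho$. For every $\ell>0$,
\begin{equation}\label{mdecay}
m(x)\le\max\Big\{\frac{2M}\ell,\ \sup_{|y-x|\le\ell}\rho(y)\Big\}.
\end{equation}
Thus $m(x)\to0$ as $|x|\to\infty$. For $\theta>0$, define the bounded open set $\Omega_\theta=\{m>\theta\}$ and the function
\begin{equation}\label{htheta}
h_\theta=1\ \text{ on }\Omega_\theta,\qquad h_\theta=\rho/\theta\ \text{ on }\R\setminus\Omega_\theta .
\end{equation}
Note that $0\le h_\theta\le1$.

\begin{lemm}\label{weight}
There is a compactly supported function $D_\theta\ge0$ of class $C^{1,1}$ such that $\{D_\theta>0\}=\Omega_\theta$ and
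\[
g_\theta:=\frac{F+D_\theta'}\theta\quad\text{satisfies}\quad g_\theta'=h_\theta\ \text{ a.e.},\qquad0\le g_\theta\le\frac M\theta .
\]
Each component $\mathcal O$ of $\Omega_\theta$ satisfies $\int_{\mathcal O}\rho\,dx=\theta|\mathcal O|$. If $\tilde F,\tilde D_\theta$ come from a second function $\tilde u$ and $F-\tilde F\in L^2$, then
\begin{equation}\label{lip}
\norm{D_\theta'-\tilde D_\theta'}\le\norm{F-\tilde F}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\Phi(x)=\int_0^xF\,dy-\theta x^2/2$, let $\hat\Phi$ be its least concave majorant, and set $D_\theta=\hat\Phi-\Phi$. Then $D_\theta(x)=0$ exactly when the tangent line to $\Phi$ at $x$ lies above the graph of $\Phi$. Since
\[
\Phi(x\pm\ell)-\Phi(x)\mp\ell\Phi'(x)=\frac{\ell^2}2\big(A_\ell^\pm(x)-\theta\big),
\]
this happens exactly when $m(x)\le\theta$. At such points $\hat\Phi'=\Phi'$, and on each component of $\Omega_\theta$ the function $\hat\Phi$ is affine. Hence $\hat\Phi'$ is Lipschitz, $D_\theta'=0$ outside $\Omega_\theta$, and $D_\theta''=(\theta-\rho)\mathbf 1_{\Omega_\theta}$ a.e. This gives $g_\theta'=h_\theta$ and $\int_{\mathcal O}(\theta-\rho)\,dx=0$. The bounds on $g_\theta$ hold because it is nondecreasing and equals $F/\theta$ outside a compact set.

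For \eqref{lip}, note that $(h_\theta-\tilde h_\theta)D_\theta\ge0$ and $(\tilde h_\theta-h_\theta)\tilde D_\theta\ge0$. Integrating by parts,
\[
\big\langle F-\tilde F+D_\theta'-\tilde D_\theta',\,D_\theta'-\tilde D_\theta'\big\rangle=-\theta\int(h_\theta-\tilde h_\theta)(D_\theta-\tilde D_\theta)\,dx\le0 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The function $h_\theta$ has jumps, which an average in $\theta$ removes. For $0<\theta_0<\theta_1$ and $L=\log(\theta_1/\theta_0)$, let
\begin{equation}\label{avg}
g=\frac1L\int_{\theta_0}^{\theta_1}g_\theta\frac{d\theta}\theta,\qquad h=\frac1L\int_{\theta_0}^{\theta_1}h_\theta\frac{d\theta}\theta .
\end{equation}

\begin{lemm}\label{average}
The function $h$ is Lipschitz, $0\le h\le1$, and $h=1$ on $\{\rho\ge\theta_1\}$. There is an absolute constant $C_0$ such that
\[
\Big|\int h\rho_{xx}\,dx\Big|\le\frac{C_0}L\,G .
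\]
\end{lemm}

\begin{proof}
With $\bar m=\min\{\theta_1,\max\{m,\theta_0\}\}$, formula \eqref{htheta} gives
\[
Lh=\log\frac{\bar m}{\theta_0}+\rho\Big(\frac1{\bar m}-\frac1{\theta_1}\Big).
\]
This proves the first assertions. Differentiating and using $\rho\le m$, we obtain $L|h_x|\le(|m_x|+|\rho_x|)/m$ a.e. Since $|\rho_x|\le2\sqrt m\,|f_x|$, it follows that
\begin{equation}\label{hx}
L|h_x\rho_x|\le2|f_x|\Big(\frac{|m_x|}{\sqrt m}+2|f_x|\Big).
\end{equation}

Let $x$ be a point where $m$ is differentiable. If $m(x)=\rho(x)$, then $m-\rho$ has a minimum at $x$, so $m_x(x)=\rho_x(x)$. Otherwise $m(x)=A_\ell^\pm(x)$ for some sign and some $0<\ell<\infty$, and then $m_x(x)=\partial_xA_\ell^\pm(x)$. Let $\bar\rho$ be the mean of $\rho$ over the interval $I_\ell$ between $x$ and $x\pm\ell$. We compute
\[
\partial_\ell A_\ell^\pm=\frac2\ell(\bar\rho-A_\ell^\pm),\qquad\partial_xA_\ell^\pm=\pm\frac2\ell(\bar\rho-\rho(x)).
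\]
The first derivative vanishes by maximality, so $\bar\rho=m(x)$. Thus $f\ge\sqrt{m(x)}$ somewhere in $I_\ell$, and
\[
\frac{|m_x(x)|}{\sqrt{m(x)}}\le\frac4\ell\big(\sqrt{m(x)}-f(x)\big)\le\frac4\ell\int_{I_\ell}|f_x|\,dy .
\]
In both cases $|m_x|/\sqrt m$ is bounded a.e.\ by four times the uncentered maximal function of $f_x$. The maximal operator is bounded on $L^2$, so the lemma follows from \eqref{hx} and an integration by parts.
\end{proof}

\section{The equation for the weight and the Virial estimate}\label{sec:vir}

In this section $u\in C(I;H^2)\cap C^1(I;L^2)$ is a nonzero solution of \eqref{eq} on an interval $I$. A direct computation gives, in the sense of distributions,
\begin{equation}\label{local}
\rho_t+J_x=0,\qquad j_t+T_x=0,
\end{equation}
where
\[
J=2j+\frac{\rho^{\sigma+1}}{\sigma+1},\qquad T=2|u_x|^2+\rho^\sigma j-pn-\frac12\rho_{xx}.
\]
Here $j,J\in C(I;L^1\cap L^2)$ and $T\in C(I;L^1)$. Inserting $\eta=\zeta-r+cf/2$, we find
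\begin{equation}\label{Jj}
J=c\rho+2f\zeta,\qquad j=\frac c2\rho+f(\zeta-r),
\end{equation}
\begin{equation}\label{Tc}
T-cj-cf\zeta=2\zeta^2+2(\sigma-1)r\zeta+2f_x^2+\sigma cfr-2\sigma r^2-pn-\frac12\rho_{xx}.
\end{equation}

Let $\Pi_\theta=\Pi_\theta(t)$ be the orthogonal projection in $L^2$ that replaces a function by its mean on each component of $\Omega_\theta(t)$ and leaves it unchanged elsewhere. By Lemma \ref{weight},
\begin{equation}\label{Pirho}
\Pi_\theta\rho=\theta h_\theta .
\end{equation}

\begin{lemm}\label{gt}
For each $\theta>0$, the function $\mathcal I_\theta(t)=\int g_\theta(t)j(t)\,dx$ is locally Lipschitz on $I$, and for almost every $t$,
\begin{equation}\label{It}
\mathcal I_\theta'=\int h_\theta\,(T-cj-cf\zeta)\,dx-\frac2\theta\big\langle\Pi_\theta(f\zeta),f(\zeta-r)\big\rangle .
\end{equation}
\end{lemm}

\begin{proof}
We drop the index $\theta$ and work on a compact subinterval of $I$. By \eqref{local}, $F(t)-F(s)=-\int_s^tJ\,dt'$ in $L^2$. By \eqref{mdecay}, the supports of $D(t)$ lie in a fixed compact set. Hence \eqref{lip} shows that $t\mapsto D(t)$ is Lipschitz with values in the Hilbert space $H^1$. It is therefore differentiable at almost every $t$. Fix such a $t$ in the interior of the interval. Then the difference quotients of $g$ converge in $L^2$, and
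\[
\theta g_t=-J+\partial_xD_t .
\]

If $x\notin\Omega(t)$, the nonnegative function $s\mapsto D(s,x)$ vanishes at $s=t$, so $D_t(t,x)=0$. It follows that $\theta g_t=-J$ a.e.\ outside $\Omega(t)$.

Now let $\mathcal O$ be a component of $\Omega(t)$. On any compact subinterval of $\mathcal O$ we have $D(s)>0$, and hence $g_x(s)=1$, for all $s$ near $t$. So $g_t$ is constant on $\mathcal O$. Since $D_t$ vanishes at both ends of $\mathcal O$, the constant $\theta g_t$ is the mean of $-J$ over $\mathcal O$. We have shown that
\begin{equation}\label{geq}
\theta g_t=-\Pi J .
\end{equation}

By \eqref{local},
\[
\mathcal I(s)-\mathcal I(t)=\int\big(g(s)-g(t)\big)j(s)\,dx+\int_t^s\!\!\int h(t)\,T(t')\,dx\,dt' .
\]
Thus $\mathcal I$ is Lipschitz, and $\mathcal I'=\int hT\,dx-\theta^{-1}\langle\Pi J,j\rangle$ a.e. Finally, \eqref{Jj}, \eqref{Pirho} and the symmetry of $\Pi$ give
\[
\frac1\theta\langle\Pi J,j\rangle=c\int hj\,dx+c\int hf\zeta\,dx+\frac2\theta\big\langle\Pi(f\zeta),f(\zeta-r)\big\rangle.\qedhere
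\]
\end{proof}

We next estimate the terms of \eqref{It} and \eqref{Tc} that contain $\zeta$. For $\kappa>2$, set
\begin{equation}\label{nu}
\nu(\kappa)=\max\Big\{\frac{\sigma^2}\kappa,\ \frac{(\sigma-1)^2}{\kappa-2}\Big\}.
\end{equation}
The function $\kappa\nu(\kappa)$ is nonincreasing. For $\sigma>1$ the two entries in \eqref{nu} are equal at
\begin{equation}\label{kstar}
\kappa_*=\frac{2\sigma^2}{2\sigma-1}\in\big(\max\{2,\sigma\},\,2\sigma\big),\qquad\text{and}\quad\kappa\nu(\kappa)=\sigma^2\ \text{ for }\kappa\ge\kappa_* .
\end{equation}

\begin{lemm}\label{form}
For all $\theta>0$ and $\kappa>2$,
\[
\int h_\theta\big(2\zeta^2+2(\sigma-1)r\zeta\big)dx-\frac2\theta\big\langle\Pi_\theta(f\zeta),f(\zeta-r)\big\rangle\le\kappa\norm\zeta^2+\nu(\kappa)R .
\]
\end{lemm}

\begin{proof}
Outside $\Omega_\theta$ we have $h_\theta=\rho/\theta\le1$, and $\Pi_\theta$ is the identity. The integrand on the left is there equal to
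\[
2\sigma h_\theta\,r\zeta\le\kappa\zeta^2+\frac{\sigma^2}\kappa r^2 .
\]

On a component $\mathcal O$ of $\Omega_\theta$ we have $h_\theta=1$, and $e=f/\sqrt{\theta|\mathcal O|}$ is a unit vector of $L^2(\mathcal O)$. Write $\zeta=\zeta_1e+\zeta_\perp$ and $r=r_1e+r_\perp$ with $\zeta_\perp,r_\perp\perp e$ in $L^2(\mathcal O)$. The contribution of $\mathcal O$ to the term containing $\Pi_\theta$ is $-2\zeta_1(\zeta_1-r_1)$. Its total contribution to the left side is therefore
\[
2\sigma r_1\zeta_1+\int_{\mathcal O}\big(2\zeta_\perp^2+2(\sigma-1)r_\perp\zeta_\perp\big)dx
\le\kappa\zeta_1^2+\frac{\sigma^2}\kappa r_1^2+\int_{\mathcal O}\Big(\kappa\zeta_\perp^2+\frac{(\sigma-1)^2}{\kappa-2}r_\perp^2\Big)dx .
\]
The right side is at most $\int_{\mathcal O}(\kappa\zeta^2+\nu(\kappa)r^2)\,dx$. It remains to sum over the components.
\end{proof}

\begin{prop}\label{virial}
Let $c\in\R$, $M_0>0$ and $\varepsilon>0$. There are $\theta_0<\theta_1$, depending only on these numbers, with the following property. If $M(u)\le M_0$, then $\mathcal I(t)=\int g(t)j(t)\,dx$, with $g$ as in \eqref{avg}, is locally Lipschitz and
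\begin{equation}\label{Ibound}
|\mathcal I(t)|\le\theta_0^{-1}M_0^{3/2}\norm{u_x(t)} .
\end{equation}
Moreover, for any continuous function $\kappa:I\to(2,\infty)$ and almost every $t$,
\begin{equation}\label{Iprime}
\mathcal I'\le K(f)+\kappa\norm\zeta^2+\nu(\kappa)R+\varepsilon(1+G).
\end{equation}
\end{prop}

\begin{proof}
The bound \eqref{Ibound} follows from $0\le g\le M_0/\theta_0$. Lemmas \ref{gt} and \ref{form} and \eqref{Tc} give, for each $\theta$,
\[
\mathcal I_\theta'\le\kappa\norm\zeta^2+\nu(\kappa)R+2G+\int h_\theta\Big(\sigma cfr-2\sigma r^2-pn-\frac12\rho_{xx}\Big)dx .
\]
We integrate this over an arbitrary time interval and average in $\theta$ as in \eqref{avg}. The Lipschitz constants in Lemma \ref{gt} are uniform for $\theta\ge\theta_0$, so $\mathcal I$ is locally Lipschitz. By Fubini's theorem, $\mathcal I'$ satisfies the same inequality with $h$ in place of $h_\theta$. Lemma \ref{average} and \eqref{K} then yield
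\[
\mathcal I'\le K(f)+\kappa\norm\zeta^2+\nu(\kappa)R+\frac{C_0}{2L}G+\int_{\{\rho<\theta_1\}}\big(\sigma|c|fr+2\sigma r^2+pn\big)dx .
\]
For $\theta_1\le1$ the last integral is at most $C(1+|c|)\theta_1M_0$. Choose $\theta_1$ so that this is at most $\varepsilon$. Then choose $\theta_0$ so that $C_0/(2L)\le\varepsilon$.
\end{proof}

\begin{coro}\label{life}
Let $M(u)\le M_0$ and $\delta>0$. Suppose that for some $c\in\R$ and some continuous function $\kappa:I\to(2,\infty)$,
\begin{equation}\label{crit}
K(f)+\kappa\norm\zeta^2+\nu(\kappa)R\le-\delta\big(1+\norm{u_x}^2\big)\qquad\text{on }I .
\end{equation}
Then the length of $I$ is bounded by a constant depending only on $\delta$, $c$ and $M_0$.
\end{coro}

\begin{proof}
Apply Proposition \ref{virial} with $\varepsilon=\delta/2$, and put $C_1=\theta_0^{-1}M_0^{3/2}$. Since $G\le\norm{u_x}^2$, we get $\mathcal I'\le-\frac\delta2(1+\mathcal I^2/C_1^2)$. So $\arctan(\mathcal I/C_1)$ decreases at a rate of at least $\delta/(2C_1)$, and $|I|\le2\pi C_1/\delta$.
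\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take $\omega=c=0$ and divide the proof into three steps. In the first two, $u_0\in H^2$ and $E:=E(u_0)<0$. By Proposition \ref{lwp}, the solution stays in $H^2$ on its whole interval of existence.

By \eqref{action}, $\norm\zeta^2=E-G+R+N$. Hence, for every $\kappa>2$,
\begin{equation}\label{neg}
K(f)+\kappa\norm\zeta^2+\nu(\kappa)R=\kappa E-(\kappa-2)G+\big(\kappa+\nu(\kappa)-2\sigma\big)R-(p-\kappa)N .
\end{equation}
Since $E<0$, \eqref{grad} also gives
\begin{equation}\label{neggrad}
\norm{u_x}^2\le6(G+R+N).
\end{equation}

\emph{Step 1. The case $p=2\sigma$.} By the scaling \eqref{scaling} we may assume that $M(u_0)=1$. Take $\kappa=\kappa_*$. Since $N=(\gamma-1)R$, the right side of \eqref{neg} equals
\[
\kappa_*E-(\kappa_*-2)G-\big((2\sigma-\kappa_*)\gamma-\nu(\kappa_*)\big)R .
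\]
Now
\[
2\sigma-\kappa_*=\frac{2\sigma(\sigma-1)}{2\sigma-1},\qquad\nu(\kappa_*)=\frac{2\sigma-1}2 .
\]
So the coefficient of $R$ is negative exactly when $\gamma>1+\frac1{4\sigma(\sigma-1)}$, that is, when $b>b_0(\sigma)$.

Moreover, $E<0$ and $\norm f_\infty^4\le G$ imply $G<\gamma R\le CG^\sigma$. Thus $G$ is bounded below by a positive constant depending only on $\sigma$ and $b$. Together with \eqref{neggrad}, this proves \eqref{crit} with $\delta=\delta(\sigma,b)$. Corollary \ref{life} gives $T_-+T_+\le C(\sigma,b)$. Undoing the scaling gives the bound stated in (i).

\emph{Step 2. The case $p>2\sigma$.} Here $p>2$, so we can fix $\kappa\in(2,p)$. Since $2<4\sigma+2<2p+2$ and $b>0$, Young's inequality gives $\Lambda\ge0$ such that
\[
\big(\kappa+\nu(\kappa)-2\sigma+1\big)R\le\frac{p-\kappa}2N+\kappa\Lambda M .
\]
The right side of \eqref{neg} is then at most
\[
\kappa(E+\Lambda M)-(\kappa-2)G-R-\frac{p-\kappa}2N .
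\]
Suppose that $E+\Lambda M\le-\delta_0<0$. By \eqref{neggrad}, \eqref{crit} holds with $\delta=\delta(\delta_0)$. Corollary \ref{life} bounds $T_-+T_+$ in terms of $\delta_0$ and an upper bound for the mass.

\emph{Step 3. Data in $H^1$.} In case (ii), and in case (i) with $E(u_0)<0$, the datum $u_0$ is an $H^1$ limit of $H^2$ data to which Step 1 or Step 2 applies with uniform constants. The same holds in case (i) with $E(u_0)=0$, because then
\[
\frac d{d\lambda}E(\lambda u_0)\Big|_{\lambda=1}=-2\sigma\big(\norm{\partial_xu_0}^2+N\big)<0 .
\]
By Proposition \ref{lwp}, the approximating solutions eventually exist on any compact subinterval of $(-T_-,T_+)$. The bound on the lifespan therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. Invariance and global existence.} Since $U(|u(t)|)\le S_{\omega,c}(u_0)<d$, Lemma \ref{barrier} shows that $\norm{u(t)}_\infty$ never equals $\Psi_*=\norm{Q_{\omega,c}}_\infty$. By continuity, the sign of $\norm{u(t)}_\infty-\Psi_*$ is constant. If it is negative, then $W(f)\ge0$, so $G+\norm\zeta^2<d$, and $R\le CM$. By \eqref{grad} and Proposition \ref{lwp}, the solution is global and bounded in $H^1$.

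\emph{Step 2. Blow-up.} Let $\norm{u_0}_\infty>\Psi_*$, $M(u_0)\le M_0$ and $S_{\omega,c}(u_0)\le d-\delta_0$. Assume first that $u_0\in H^2$. Take $q=\kappa_*$ in case (a) and $q=\sigma$ in case (b). Lemma \ref{land} applies at every time, and \eqref{kappa} defines a continuous function $\kappa(t)\in(q,\bar\kappa]$. We obtain
\begin{equation}\label{well}
K(f)+\kappa\norm\zeta^2+\nu(\kappa)R\le-\kappa\delta_0-\frac1\kappa\Big((q-2)G+\big[\sigma(2\sigma-q)\gamma-\kappa\nu(\kappa)\big]R\Big).
\end{equation}
Since $\kappa\nu(\kappa)\le q\nu(q)$, the square bracket is at least $\sigma(2\sigma-q)\gamma-q\nu(q)$. This number equals
\[
\sigma^2\Big(\frac{2\sigma-2}{2\sigma-1}\,\gamma-1\Big)\quad\text{in case (a)},\qquad
\sigma^2\Big(\gamma-\frac{(\sigma-1)^2}{\sigma(\sigma-2)}\Big)\quad\text{in case (b)}.
\]
It is positive exactly when $b>b_1(\sigma)$, respectively $b>b_2(\sigma)$. As $\kappa\le\bar\kappa$ and $\norm{u_x}^2\le C(1+G+R)$, inequality \eqref{crit} holds with $\delta=\delta(\omega,c,\delta_0,M_0)$. Corollary \ref{life} bounds $T_-+T_+$ in terms of the same quantities. The hypotheses of (ii) are open in $H^1$, so the case $u_0\in H^1$ follows by approximation as before.

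\emph{Step 3. Strong instability.} With $Q=Q_{\omega,c}$ and $s=\lambda^{2\sigma+2}$,
\[
S_{\omega,c}(\lambda Q)=a_1s^{\frac1{\sigma+1}}+a_2s-a_3s^{\frac{2\sigma+1}{\sigma+1}},
\]
where $a_1=\norm{Q_x-\frac{ic}2Q}^2+\mu M(Q)>0$, $a_2\in\R$ and $a_3\ge0$. This is a strictly concave function of $s$, and it is critical at $s=1$. Hence $S_{\omega,c}(\lambda Q)<d$ for all positive $\lambda\ne1$, and (i) and (ii) apply to the data $\lambda Q$. This step is valid for every $b\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\gamma=1$, and we take $q=\sigma$. The invariance in Step 1 above and inequality \eqref{well} remain valid. Let $u$ be an $H^2$ solution satisfying the hypotheses, and let $I$ be an interval on which
\begin{equation}\label{amp}
\norm{u(t)}_\infty^{2\sigma}<2\sigma\Psi_*^{2\sigma}.
\end{equation}
By \eqref{kappa}, $\kappa\ge\sigma/(1-\frac1{2\sigma})=\kappa_*$ on $I$. By \eqref{kstar}, the square bracket in \eqref{well} vanishes. Since $R\le CM$ under \eqref{amp}, we have $\norm{u_x}^2\le C(1+G)$, and \eqref{crit} holds on $I$. So $|I|$ is bounded in terms of $\omega,c,\delta_0,M_0$. By approximation, the same bound holds for compact intervals and $H^1$ solutions.

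Suppose that \eqref{amp} held on $[0,T_+)$. Then $T_+$ would be finite. But conservation of the mass and of \eqref{action} would keep $u$ bounded in $H^1$, contradicting Proposition \ref{lwp}. Negative times are treated in the same way.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}(2)]
For $u=Q_{\omega,c}$ we have $\eta+r=cf/2$, so $E=G+c^2M/4-\gamma R$. Also $K(\Psi)=0$, because $\Psi$ is a critical point of $U$. Eliminating $G$, we get
\begin{equation}\label{EQ}
E(Q_{\omega,c})=(\sigma-1)\gamma R-\frac\sigma2cB+\frac{c^2}4M .
\end{equation}
Let $b=\beta/(\sigma-1)$, $\mu=1$ and $c=\frac2\pi\gamma^{-1/2}$, and let $\sigma\to1$. Then $(\sigma-1)\gamma\to16\beta/3$. By \eqref{Psi}, $\sqrt\gamma\,\Psi^{2\sigma}/(2\sigma+2)\to\operatorname{sech}2x$, with a uniform exponential bound. Therefore
\[
\frac{\sqrt\gamma\,B}M\to\frac{\int\operatorname{sech}^2x\,dx}{\int\operatorname{sech}x\,dx}=\frac2\pi,\qquad
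\frac{\gamma R}M\to\frac{\int\operatorname{sech}^3x\,dx}{\int\operatorname{sech}x\,dx}=\frac12 .
\]
Now \eqref{EQ} gives $\gamma E(Q_{\omega,c})/M\to\frac{8\beta}3-\frac1{\pi^2}$. This limit is negative when $\beta<3/(8\pi^2)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{lwp}}\label{app}

For $b=0$, the statement is contained in \cite[Theorems 1.1 and 1.4]{HO} and their proofs. Those proofs rest on three estimates, and we check that each survives the addition of $b|u|^{2p}u$. On bounded subsets of $H^1$, this term is Lipschitz in both the $L^2$ norm and the $H^1$ norm. Below, $C$ depends on a bound for the $H^1$ norms of the solutions.

Firstly, $H^2$ solutions are obtained in \cite{HO} by a Yosida regularization that conserves the mass and a regularized energy. The new term is regularized in the same way, and a multiple of $\int|u|^{2p+2}dx$ is added to the auxiliary functional that controls the $H^1$ norm. Differentiating the equation in time gives
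\begin{equation}\label{A1}
\frac d{dt}\norm{u_t}^2\le C\big(1+\norm{u_x}_\infty\big)\norm{u_t}^2,\qquad\norm{u_{xx}}\le\norm{u_t}+C,
\end{equation}
where the new term contributes only $C\norm{u_t}^2$ and $C$. The $H^2$ solutions conserve $M$ and $E$, and they conserve $P$ by \eqref{local}.

Secondly, let $\psi=u_x\exp\big(\frac i2\int_{-\infty}^x|u|^{2\sigma}dy\big)$. The time derivative of the phase is computed from the first equation in \eqref{local}, which does not involve $b$. So the equation for $\psi$ in \cite[Section 4.1]{HO} acquires only one extra term, of modulus $b|\partial_x(|u|^{2p}u)|$, and
\[
|i\psi_t+\psi_{xx}|\le C\big(|\psi|^2+|\psi|\big).
\]
We place the quadratic part of the source in $L^{4/3}_tL^1_x$ and the linear part in $L^1_tL^2_x$. The Strichartz estimates then bound $u$ in $L^\infty_tH^1\cap L^4_tW^{1,\infty}$ on a time interval depending only on $\norm{u_0}_{H^1}$. By \eqref{A1}, $H^2$ regularity persists on this interval.

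Thirdly, two solutions in this class satisfy
\begin{equation}\label{A2}
\frac d{dt}\norm{u-v}^2\le C\big(1+\norm{u_x}_\infty+\norm{v_x}_\infty\big)\norm{u-v}^2 .
\end{equation}
This gives uniqueness. It also shows that the $H^2$ solutions $u_k$ converge in $C_tL^2$ to a solution $u$, while staying bounded in $H^1$. Along such sequences $M$, $P$ and the nonlinear part of $E$ converge. Hence $M$ and $P$ are conserved, and $E(u(t))\le E(u_0)$. Solving backwards from $u(t)$ and using uniqueness gives equality. Conservation of energy then upgrades weak $H^1$ continuity and convergence to strong continuity and convergence. Since the existence time depends only on the $H^1$ norm, the blow-up alternative and the statement on compact intervals follow by iteration. \qed

\end{document}
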